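# Localization of Bergman kernels from one Gram matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finski proved that, for a big line bundle and a Bernstein–Markov measure, the normalized squared Bergman kernel converges to the equilibrium measure placed on the diagonal. He deduced that Toeplitz operators form an algebra. We give a short proof of both results. Concentration on the diagonal comes from applying $(\operatorname{Tr}G)^2\le \operatorname{rank}G\cdot\operatorname{Tr}G^2$ to one Gram matrix. For ample bundles the same inequality gives a sharp rate, independent of the measure and the metric.

## 1. Introduction

### Setting and statements

Let $X$ be a compact connected complex manifold of dimension $n$. Let $L$ be a big line bundle on $X$ with a continuous Hermitian metric $h$. Put $H_k=H^0(X,L^k)$ and $n_k=\dim H_k$, and take $k$ large enough that $n_k>0$.

Let $\mu$ be a finite positive Borel measure on $X$ for which the $L^2(\mu)$ inner product on each $H_k$ is positive definite. Fix a Borel section $e$ of $L$ with $|e|_h=1$, and identify a section $s$ of $L^k$ with the function $s/e^k$. This respects products and pointwise norms. For an orthonormal basis $(s_i)$ of $H_k$, set

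$$
B_k(x,y)=\sum_i s_i(x)\overline{s_i(y)},\qquad
\mu_k=\frac{|B_k(x,y)|^2}{n_k}\,d\mu(x)\,d\mu(y),\qquad
\beta_k=\frac{B_k(x,x)}{n_k}\,d\mu(x).
$$

The measures $\mu_k$ and $\beta_k$ do not depend on $e$ or on the basis. By orthonormality they are probability measures, and both marginals of $\mu_k$ equal $\beta_k$.

In Theorems 1 and 2, $\mu$ is carried by a non-pluripolar compact set $K$ and is *Bernstein–Markov* for $(K,h)$. This means that for every $\varepsilon>0$ there is $C$ such that
$$\sup_K|s|\le Ce^{\varepsilon k}\|s\|_{L^2(\mu)}\qquad\text{for all }k\text{ and all }s\in H_k .$$
Let $\mu_{\rm eq}$ be the equilibrium measure of $(K,h)$, that is, the normalized non-pluripolar Monge–Ampère measure of the regularized psh envelope of $h$ over $K$. It is a probability measure on $K$. By construction it charges no proper analytic subset [BEGZ, §1]. Let $\Delta:X\to X\times X$ be the diagonal embedding.

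**Theorem 1** ([F1, Theorem 1.1], [F2, Theorem 1.3]). *The measures $\mu_k$ converge weakly to $\Delta_*\mu_{\rm eq}$.*

In [F1] it is also assumed that $\mu$ charges no pluripolar set. As in [F2], we do not need this.

Let $P_k$ be the orthogonal projection of $L^2(\mu)$ onto $H_k$. For $f\in C(K)$, define $T_k(f)s=P_k(fs)$ on $H_k$. For $A\in\operatorname{End}H_k$, write $\|A\|$ for the operator norm and $\|A\|_p=(n_k^{-1}\operatorname{Tr}|A|^p)^{1/p}$. A *Toeplitz operator with symbol $f$* is a sequence $T_k\in \operatorname{End}H_k$ such that $\sup_k\|T_k\|<\infty$ and $\|T_k-T_k(f)\|_p\to0$ for all $1\le p<\infty$.

**Theorem 2** ([F1, Theorems 1.5 and 1.7]). *Let $K'=\operatorname{supp}\mu_{\rm eq}$.*

*(a) For $f,g\in C(K)$ and $1\le p<\infty$, we have $\|T_k(f)T_k(g)-T_k(fg)\|_p\to0$.*

*(b) Toeplitz operators form an algebra, and $(T_k)\mapsto f|_{K'}$ is a well-defined algebra morphism to $C(K')$.*

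*(c) Suppose $(T_k)$ has real symbol $f$ and each $T_k$ has real spectrum. Then for every continuous $\chi:\mathbb R\to\mathbb R$, counting eigenvalues with multiplicity,*
$$\frac1{n_k}\sum_{\lambda\in\operatorname{Spec}T_k}\chi(\lambda)\longrightarrow\int\chi\circ f\,d\mu_{\rm eq}.$$

The reality conditions in (c) are implicit in [F1], where they are needed for the two sides to be defined.

### Previous proofs

Berman [Be] proved Theorem 1 for volume forms and smooth metrics. The general case answers a question of Zelditch. I know of two proofs, both by Finski.

The shorter one is in [F1, §2] and is repeated in [F2, §2.2]. It argues by contradiction. It perturbs $\mu$ to $e^{-g}\mu$ and applies the diagonal convergence theorem of Berman–Boucksom–Witt Nyström to both measures. It then compares the two families of peak sections to get incompatible bounds on a weighted double integral. An approximation argument on $X\times X$ finishes the proof.

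The other proof occupies [F2, §§2.3–2.4] and uses results from [F2, §3]. It gives concentration on the diagonal for every measure that is not carried by a pluripolar set.

### What is new

The new ingredient is inequality (2) below. It holds for each $k$ and needs no Bernstein–Markov condition. It reduces concentration on the diagonal to the fact that $n_k/n_{k+m}\to1$ for fixed $m$. No perturbed measure, peak sections or cut-off functions are used.

The whole proof of Theorem 1 is Section 2, and Section 3 deduces Theorem 2. Section 4 is not needed for either theorem. It shows that the same inequality gives a sharp uniform rate for ample $L$, which I have not found in the literature, and also recovers the general localization theorem of [F2].

Applying the trace–rank inequality to a Gram matrix of products is the idea behind Welch's bounds in signal design [W]. A different dimension count, based on multiplication by an affine coordinate, is familiar for orthogonal polynomials; see [BD], and [BO] for real algebraic varieties.

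### Quoted results

We use two textbook properties of big line bundles.

**(V)** The sequence $n_k/k^n$ has a finite positive limit [La, Example 11.4.7].

**(K)** There are $m\ge1$ and nonzero $\sigma_0,\dots,\sigma_N\in H_m$ such that $\Phi=[\sigma_0:\dots:\sigma_N]$ is injective on the open set $U$ where the $\sigma_j$ do not all vanish.

For projective $X$, (K) is Kodaira's lemma [La, Corollary 2.2.7]. Write $L^m=A\otimes\mathcal O(E)$ with $A$ very ample and $E$ effective, and multiply a basis of $H^0(X,A)$ by the section defining $E$. In general $X$ is Moishezon, so it has a smooth projective modification $\pi:\hat X\to X$ [MM, §2.2]. Both (V) and (K) descend from $\hat X$, because $\pi$ is onto and $H^0(\hat X,\pi^*L^k)=\pi^*H_k$.

Like [F1] and [F2], we also quote the diagonal convergence theorem.

**(D)** Under the hypotheses of Theorem 1, $\beta_k\to\mu_{\rm eq}$ weakly [BBW, Theorem B].

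We apply (D) only to $\mu$ itself, to identify the marginals of the limit. Section 4.2 shows that, under the hypotheses of [F1], concentration on the diagonal and Theorem 2(a) can be proved without (D).

## 2. Proof of Theorem 1

Take $m$, $\sigma_j$ and $U$ from (K). Let $w=(\sum_j|\sigma_j|^2)^{-1/2}$ on $U$ and $w=0$ off $U$. Put

$$
\tau_j=w\sigma_j,\qquad c(x,y)=\Big|\sum_j\tau_j(x)\overline{\tau_j(y)}\Big|^2 .
$$

For $x\in U$, the vector $(\tau_j(x))_j\in\mathbb C^{N+1}$ is a unit vector spanning the line $\Phi(x)$. So on $U\times U$, the function $c$ is the squared cosine of the angle between $\Phi(x)$ and $\Phi(y)$. In particular it is continuous there. Outside $U\times U$ it vanishes. Since $\Phi$ is injective,

$$
0\le c\le1,\qquad\text{and}\qquad c(x,y)<1\ \text{ whenever }x\ne y. \tag{1}
$$

The next two statements do not use the Bernstein–Markov condition.

**Lemma 3.** *For every $k$,*
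$$
\int c\,d\mu_k\ \ge\ \frac{n_k}{n_{k+m}}\;\beta_k(U)^2. \tag{2}
$$

*Proof.* Let $G$ be the Gram matrix in $L^2(\mu)$ of the bounded functions $v_{ij}=s_i\tau_j$. Since $s_i\sigma_j\in H_{k+m}$, they all lie in the vector space $wH_{k+m}$. Hence $\operatorname{rank}G\le n_{k+m}$.

Since $\sum_j|\tau_j|^2=\mathbf 1_U$,
$$
\operatorname{Tr}G=\int\sum_{i,j}|s_i|^2|\tau_j|^2\,d\mu=n_k\,\beta_k(U).
$$
Writing each $|\langle v_{ij},v_{i'j'}\rangle|^2$ as a double integral and summing gives
$$
\operatorname{Tr}G^2=\iint\Big|\sum_{i,j}v_{ij}(x)\overline{v_{ij}(y)}\Big|^2d\mu(x)\,d\mu(y)
=\iint|B_k|^2\,c\;d\mu\,d\mu=n_k\int c\,d\mu_k .
$$
The Cauchy–Schwarz inequality for the nonzero eigenvalues of $G$ gives $(\operatorname{Tr}G)^2\le n_{k+m}\operatorname{Tr}G^2$. This is (2). ∎

**Proposition 4.** *Let $\nu$ be the weak limit of a subsequence of $(\mu_k)$, and let $\beta$ be its common marginal. If $\beta(U)=1$, then $\nu=\Delta_*\beta$.*

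*Proof.* All limits are taken along the subsequence. Since $\beta_k\to\beta$ and $U$ is open, $\beta_k(U)\to1$. The bounded function $c$ is continuous on the open set $U\times U$, which has full $\nu$-measure. The portmanteau theorem, (2) and (V) therefore give
$$
\int c\,d\nu=\lim\int c\,d\mu_k\ge1 .
$$
By (1), the probability measure $\nu$ is carried by the diagonal. Such a measure is the image of its marginal under $\Delta$. ∎

*Proof of Theorem 1.* By (D), every weak limit point of $(\mu_k)$ has marginal $\mu_{\rm eq}$. We have $\mu_{\rm eq}(U)=1$, because $X\setminus U$ is a proper analytic subset. By Proposition 4, the only limit point is $\Delta_*\mu_{\rm eq}$. Probability measures on $X\times X$ form a weakly sequentially compact set, so the whole sequence converges. ∎

## 3. Proof of Theorem 2

This deduction is standard and follows the lines of [F1, §3]. We extend functions in $C(K)$ continuously to $X$.

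Consider the algebra of sequences $A_k\in\operatorname{End}H_k$ with $\sup_k\|A_k\|<\infty$. It contains $(T_k(f))$, since $\|T_k(f)\|\le\sup_K|f|$. Call such a sequence *null* if $\|A_k\|_2\to0$. Null sequences form a two-sided ideal, because $\|ABC\|_2\le\|A\|\,\|B\|_2\,\|C\|$. They tend to zero in every $\|\cdot\|_p$, because
$$\|A\|_p\le\|A\|_2\quad(p\le2),\qquad \|A\|_p^p\le\|A\|^{p-2}\|A\|_2^2\quad(p\ge2).$$
So a Toeplitz operator with symbol $f$ is exactly $(T_k(f))$ plus a null sequence.

**(a)** On $H_k$ we have $T_k(fg)-T_k(f)T_k(g)=P_kf\,(gP_k-P_kg)$. The commutator $gP_k-P_kg$ has integral kernel $(g(x)-g(y))B_k(x,y)$, and its Hilbert–Schmidt norm is the $L^2$ norm of this kernel. Hence
$$
\|T_k(fg)-T_k(f)T_k(g)\|_2^2\le\sup_K|f|^2\int|g(x)-g(y)|^2\,d\mu_k. \tag{3}
$$
The right side tends to $0$ by Theorem 1.

**(b)** By (a) and the ideal property, a product of Toeplitz operators with symbols $f$ and $g$ is a Toeplitz operator with symbol $fg$. The corresponding statement for linear combinations is clear. It remains to show that $f|_{K'}$ is determined by $(T_k)$.

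We have $n_k^{-1}\operatorname{Tr}T_k(f)=\int f\,d\beta_k$ and $|n_k^{-1}\operatorname{Tr}A|\le\|A\|_2$. So every Toeplitz operator with symbol $f$ satisfies
$$
n_k^{-1}\operatorname{Tr}T_k\longrightarrow\int f\,d\mu_{\rm eq}. \tag{4}
$$
Applied to $T_k(f)^*T_k(f)=T_k(\bar f)T_k(f)$, this gives $\|T_k(f)\|_2^2\to\int|f|^2d\mu_{\rm eq}$. Thus $(T_k(f))$ is null if and only if $f$ vanishes on $K'$. Two symbols of the same Toeplitz operator therefore agree on $K'$.

**(c)** Applying (4) to $(T_k^j)$, which has symbol $f^j$, proves (c) for polynomials $\chi$. All the spectra and the values of $f$ lie in one compact interval, so the Weierstrass approximation theorem gives the general case. ∎

## 4. Two complements

In this section $\mu$ need not be Bernstein–Markov.

### 4.1. A sharp rate for ample bundles

Suppose $L^m$ is very ample and $(\sigma_j)$ is a basis of $H_m$. Then $U=X$, and $d=\sqrt{1-c}$ is the chordal distance of $\mathbb P^N$ restricted to $X$. For large $k$, the dimension $n_k$ is a polynomial in $k$ of degree $n$. Lemma 3 thus becomes the following statement.

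**Corollary 5.** *For every $h$ and $\mu$,*
$$
\int d(x,y)^2\,d\mu_k\ \le\ 1-\frac{n_k}{n_{k+m}}\ =\ \frac{mn}{k}+O(k^{-2}).
$$

In particular $\mu_k\{d\ge r\}=O(1/(kr^2))$, uniformly in $h$ and $\mu$. By (3), $\|T_k(f)T_k(g)-T_k(fg)\|_2=O(k^{-1/2})$ whenever $g$ is Lipschitz.

Equality can hold for every $k$. Take $X=\mathbb P^n$, $L=\mathcal O(1)$ and $m=1$, with the homogeneous coordinates as the $\sigma_j$. Use the Fubini–Study metric and probability measure. Then $|B_k|^2=n_k^2c^k$, so $\iint c^k\,d\mu\,d\mu=1/n_k$ for all $k$. Hence
$$\int c\,d\mu_k=n_k\iint c^{k+1}\,d\mu\,d\mu=\frac{n_k}{n_{k+1}}.$$

### 4.2. Localization without (D)

**Theorem 6** ([F2, Theorems 1.1 and 1.7]). *Suppose $\mu$ is not carried by a pluripolar set. Then $\mu_k(F)\to0$ for every compact $F\subset X\times X$ disjoint from the diagonal, and Theorem 2(a) holds for all $f,g\in C(X)$.*

*Proof.* By compactness and (3), it suffices to show that every weak limit point of $(\mu_k)$ is carried by the diagonal. Put $t=\sigma_0$, so that $X\setminus U\subset\{t=0\}$. By Proposition 4, it suffices to show that $\beta\{t=0\}=0$ for every weak limit point $\beta$ of $(\beta_k)$. This fact is due to Finski [F2, §3.1]; we include a proof.

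Countable unions of pluripolar sets are pluripolar. So there is $a>0$ such that the restriction $\mu'$ of $\mu$ to $\{|t|\ge a\}$ is not carried by a pluripolar set.

*Step 1. There is $C\ge1$ such that*
$$
\sup_X|u|^2\le C^{\,l}\int|u|^2d\mu'\qquad(l\ge1,\ u\in H_l). \tag{5}
$$
Changing $h$ only changes $C$, so in this step we may take $h$ smooth. If (5) fails, there are $u_j\in H_{l_j}$, $j\ge1$, with
$$\sup_X|u_j|=1,\qquad \int|u_j|^2d\mu'\le2^{-j}e^{-2^jl_j}.$$
Then $\sum_je^{2^jl_j}|u_j|^2$ is finite $\mu'$-almost everywhere. So at $\mu'$-almost every point, $\varphi_j:=l_j^{-1}\log|u_j|^2\le-2^j$ for all large $j$. Hence $\varphi:=\sum_j2^{-j}\varphi_j$ equals $-\infty$ $\mu'$-almost everywhere.

On the other hand, $\sup_X\varphi_j=0$ and $i\partial\bar\partial\varphi_j\ge-\omega$ for a fixed Hermitian form $\omega$. Such functions form a bounded subset of $L^1(X)$, by the compactness theorem for subharmonic functions [H, Theorem 3.2.12] and the connectedness of $X$. Thus $\varphi$ is an integrable decreasing limit of $\omega$-psh functions, and $\{\varphi=-\infty\}$ is pluripolar. This contradicts the choice of $\mu'$.

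*Step 2. We have $\beta\{t=0\}=0$.* Fix $0<\varepsilon<1/m$, and choose $0<\delta<a$ with $C(\delta/a)^{2\varepsilon}\le1/2$. For large $k$, put $q=\lceil\varepsilon k\rceil$ and $l=k-mq\ge1$. If $s=t^qu$ with $u\in H_l$, then (5) gives
$$
\int_{|t|<\delta}|s|^2d\mu\le\mu(X)\,\delta^{2q}\sup_X|u|^2
\le\mu(X)\,C^k(\delta/a)^{2q}\|s\|_{L^2(\mu)}^2\le\mu(X)\,2^{-k}\|s\|_{L^2(\mu)}^2 .
$$
Compute $\beta_k$ in an orthonormal basis whose first $n_l$ vectors span $t^qH_l$. This gives
$$
\beta_k\{|t|<\delta\}\le\mu(X)\,2^{-k}+1-\frac{n_l}{n_k}.
$$
The set $\{|t|<\delta\}$ is open, so (V) yields $\beta\{t=0\}\le1-(1-m\varepsilon)^n$. Let $\varepsilon\to0$. ∎
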